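\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{{\rm W}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hl}{{\mathcal H}_\lambda}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\sc A third Lyapunov functional and Wasserstein stability\\ for the critical mass Patlak-Keller-Segel model}
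\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $2$-Wasserstein distance to each steady state $\varrho_\lambda$ of the planar critical mass Patlak-Keller-Segel equation is non-increasing in time, with no symmetry assumption. It decreases to zero for every centered initial measure for which it is finite. This strengthens the convergence theorem of Blanchet, Carlen and Carrillo and removes both of its entropy hypotheses. We also find the worst-case $L^1$ distance to $\varrho_\lambda$ at time $t$ over a Wasserstein ball of radius $D$: it is asymptotic to $D\sqrt{8\pi/(\lambda\log t)}$. The monotonicity fails if $\varrho_\lambda$ is replaced by any non-stationary solution with bounded data, and $\varrho_\lambda$ is unstable in $\W_p$ for every $p\neq2$. The main tool is an identity, based on the Beurling transform, which shows that the free energy is convex along certain transport rays although it is not displacement convex.
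\end{abstract}

\centerline{Mathematics subject classification numbers: 35B40, 35Q92, 49Q22}

\section{Introduction}

\subsection{The PKS system at the critical mass}

The Patlak-Keller-Segel (PKS) system models cells that diffuse in the plane while drifting up the gradient of a chemical that they produce:
\begin{equation}\label{pks}
\partial_t\rho={\rm div}(\nabla\rho-\rho\nabla c),\qquad c=-\frac1{2\pi}\log|\cdot|*\rho,\qquad \rho(0)=\rho_0\ge0 .
\end{equation}
The mass is conserved. Solutions spread out when it is less than $8\pi$ and blow up when it exceeds $8\pi$ \cite{BDP,Wei}. {\em Throughout, $\rho$, $\rho_0$ and $\sigma$ denote non-negative measures or densities of mass $8\pi$.} For this mass there are the steady states
$$
\varrho_\lambda(x)=\frac{8\lambda}{(\lambda+|x|^2)^2},\qquad\lambda>0,
$$
and their translates. By the sharp logarithmic Hardy-Littlewood-Sobolev (log HLS) inequality \cite{Be,CL}, they are the minimizers of the free energy
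$$
\F[\rho]=\int\rho\log\rho\dd x+\frac1{4\pi}\iint\rho(x)\log|x-x'|\,\rho(x')\dd x\dd x',
$$
which decreases along solutions. We write $\delta[\rho]=\F[\rho]-\F[\varrho_1]\ge0$ for the deficit, and call $\rho$ {\em centered} if $\int x\dd\rho=0$.

The free energy does not see the scale $\lambda$, so it cannot decide the long time behavior. That is done by the tails of the data. Data with a finite second moment collapse to a point in infinite time \cite{BCM}, at a universal rate recently established by Buseghin and Collot \cite{BC}. Blanchet, Carlen and Carrillo \cite{BCC} found a second Lyapunov functional that does see the tails,
$$
\Hl[\rho]=\int\big(\sqrt\rho-\sqrt{\varrho_\lambda}\big)^2\varrho_\lambda^{-1/2}\dd x .
$$
For centered densities with $\F[\rho_0]<\infty$ and $\Hl[\rho_0]<\infty$, they constructed global solutions that stay bounded in each $L^p$, $p<\infty$, away from $t=0$, and converge to $\varrho_\lambda$ in $L^1$. L\'opez-G\'omez, Nagai and Yamada \cite{LNY} obtained the convergence for mild solutions under the hypothesis on $\Hl$ alone. For the data of \cite{BCC}, Carlen and Figalli \cite{CF} proved that $\delta[\rho(t)]$ decays essentially like $t^{-1/8}$ or faster, and that $\|\rho(t)-\varrho_\lambda\|_1=O((\log t)^{-1/2})$. Carlen \cite{Ca} improved the resulting bound on the $L^1$ distance to the whole family of steady states to $t^{-1/16}$. All of these convergence results require $\Hl[\rho_0]<\infty$.

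\subsection{A third Lyapunov functional}

Let $\W_p^p(\rho,\sigma)$ be the infimum of $\int|x-y|^p\dd\gamma$ over all couplings $\gamma$ of $\rho$ and $\sigma$; it may be infinite. Equation \eqref{pks} is the gradient flow of $\F$ for $\W_2$. If $\F$ were displacement convex, the distance to each minimizer would decrease along the flow. But $\F$ is not displacement convex.

Calvez and Carrillo \cite{CC} noticed that this conclusion can survive without convexity. They derived it formally for a one-dimensional analogue of the critical equation. In the subcritical case they proved the corresponding contraction towards the self-similar profile, in dimension one and for radial solutions in the plane. Their method applies Jensen's inequality on intervals, and so depends on a one-dimensional structure. We show by a different method that $\W_2(\cdot,\varrho_\lambda)$ is a Lyapunov functional for \eqref{pks} in full generality.

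This functional is finite on a much larger set than $\Hl$. The Talagrand inequality of \cite{BCC} says that $\W_2^2(\rho,\varrho_\lambda)\le\sqrt{8\lambda}\,\Hl[\rho]$. On the other hand, there are purely atomic measures at finite distance from $\varrho_\lambda$. The difference is not only one of smoothness. The image of $\varrho_\lambda$ under $y\mapsto y+\frac12(\sin y_1,0)$ is smooth, centered and at finite distance from $\varrho_\lambda$, yet its oscillations at infinity make ${\mathcal H}_\mu$ infinite for every $\mu>0$.

\subsection{The main results}

By a solution we mean a mild solution. It exists globally and is unique for every $\rho_0$ other than a single point mass \cite{BM,Wei}; see Section~\ref{mild}.

\begin{thm}[Monotonicity and regularity]\label{main}
Let $\rho_0$ be any measure with $\W_2(\rho_0,\varrho_\lambda)\le D<\infty$. Then for all $0\le t_0<t_1$,
\begin{equation}\label{mono}
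\W_2^2(\rho(t_1),\varrho_\lambda)+\frac1{32\pi(1+D/\sqrt\lambda)}\int_{t_0}^{t_1}\delta[\rho(t)]^2\dd t\le\W_2^2(\rho(t_0),\varrho_\lambda).
\end{equation}
Moreover, with $C$ depending only on $D/\sqrt\lambda$,
\begin{align}
\|\rho(t)\|_\infty&\le C\,(t^{-1}+\lambda^{-1})&&\text{for }t>0,\label{linf}\\
\delta[\rho(t)]&\le C\,(\lambda/t)\log^2(t/\lambda)&&\text{for }t\ge2\lambda.\label{decay}
\end{align}
\end{thm}

\begin{thm}[Basins of attraction for $\W_2$]\label{basin}
A solution satisfies $\lim_{t\to\infty}\W_2(\rho(t),\varrho_\lambda)=0$ if and only if $\W_2(\rho_0,\varrho_\lambda)<\infty$ and $\rho_0$ is centered. Every such solution is itself stable: if $\W_2(\rho^n_0,\rho_0)\to0$, then
$$
\lim_{n\to\infty}\ \sup_{t\ge0}\W_2(\rho^n(t),\rho(t))=0 .
$$
\end{thm}

Let $\K_\lambda(D)$ be the set of centered measures with $\W_2(\rho_0,\varrho_\lambda)\le D$.

\begin{thm}[The sharp uniform rate]\label{rate}
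For all $\lambda,D>0$, as $t\to\infty$,
\begin{equation}\label{sharp}
\sup_{\rho_0\in\K_\lambda(D)}\|\rho(t)-\varrho_\lambda\|_1=D\sqrt{\frac{8\pi}{\lambda\log t}}+O\Big(\frac{\log\log t}{\log t}\Big).
\end{equation}
For each fixed $\rho_0\in\K_\lambda(D)$, $\|\rho(t)-\varrho_\lambda\|_1=o((\log t)^{-1/2})$. There is no uniform rate for $\W_2$: the supremum of $\W_2(\rho(t),\varrho_\lambda)$ over $\rho_0\in\K_\lambda(D)$ equals $D$ for every $t$.
\end{thm}

Because of their $L^p$ bounds, the solutions of \cite{BCC} are mild solutions from any positive time on. So these theorems apply to them, and show that they also converge in $\W_2$, monotonically.

One may ask whether \eqref{mono} is a special case of a contraction property of the flow, or of a stability property in other Wasserstein metrics. Both answers are negative.

\begin{thm}[Optimality of the metric and of the reference solution]\label{opt}
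\ \begin{itemize}
\item[(a)] If $1\le p<2$, every $\W_p$-neighborhood of $\varrho_\lambda$ contains centered data whose solution converges to $\varrho_{4\lambda}$. If $2<p<\infty$, every $\W_p$-neighborhood contains centered data for which $\W_p(\rho(t),\varrho_\lambda)\to\infty$.
\item[(b)] Let $\sigma_0$ be a bounded density whose solution $\sigma(t)$ is not constant in time. Then there are bounded densities $\rho_0$, arbitrarily $\W_2$-close to $\sigma_0$, such that $\W_2(\rho(t),\sigma(t))>\W_2(\rho_0,\sigma_0)$ for all small $t>0$.
\end{itemize}
\end{thm}

\subsection{Convexity along transport rays}

Let $T$ be the Brenier map from $\varrho_1$ to $\rho$, and consider the deficit along the ray
$$
f(s)=\delta\big[(T+s\,\id)\#\varrho_1\big],\qquad s\ge0 .
$$
For large $s$ the measure is nearly a dilate of $\varrho_1$, so $f(s)\to0$. Formally, $f'(0)$ is the time derivative of $\frac12\W_2^2(\rho,\varrho_1)$ under \eqref{pks}. To prove monotonicity it is therefore enough to show that $f$ is convex.

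Differentiating twice turns the logarithmic kernel into $(x-x')^{-2}$, in complex notation. This is the kernel of the Beurling transform, an isometry of $L^2$, and we shall see that $f''$ is then a sum of three squares. Incidentally, this gives a transport proof of the sharp log HLS inequality that uses no rearrangement; for other transport approaches see \cite{ABG,CC}. One of the squares controls the tails of $\rho$ out to the diffusive scale $\sqrt t$, and this is what leads to Theorems~\ref{basin} and~\ref{rate}.

\subsection{Further questions}

We do not claim that the logarithm in \eqref{decay} is needed. We do not know whether the stability in Theorem~\ref{basin} holds with a Lipschitz bound uniform in time. Our identity uses the explicit form of $\varrho_\lambda$, and we do not treat the subcritical problem of \cite{CC}.

\subsection{Outline and conventions}

Section 2 proves the convexity along rays. Section 3 describes densities for which one of the dissipations is small. Theorem~\ref{main} is proved in Section 4, and the other three theorems in Section 5.

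The symmetry $\rho\mapsto\lambda\rho(\lambda t,\sqrt\lambda x)$ sends $\varrho_\lambda$ to $\varrho_1$ and divides $\W_2$ by $\sqrt\lambda$. {\em From now on $\lambda=1$ and $\varrho=\varrho_1$. Constants $C$, and those implied by $O(\cdot)$, depend only on $D$ unless we say otherwise.} We identify $\R^2$ with $\mathbb C$, denote the Euclidean product by a dot, and write $B_R=B(0,R)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\section{Convexity of the free energy along transport rays}

\subsection{Brenier maps}

We recall some facts from \cite{Br,Mc1,Mc2}. For each $\rho$ there is a unique convex $\psi:\R^2\to\R$ with $\psi(0)=0$ such that $T=\nabla\psi$ pushes $\varrho$ forward to $\rho$. If $\W_2(\rho,\varrho)<\infty$, an optimal coupling is cyclically monotone, and hence $\W_2^2(\rho,\varrho)=\int|T-y|^2\varrho\dd y$. Let $A=D^2\psi\ge0$ be the Hessian in the sense of Alexandrov; it is dominated by the distributional Hessian. If $\rho$ is a density, then $\nabla\psi^*$ is the a.e.\ inverse of $T$, and
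\begin{equation}\label{MA}
\rho(T)\det A=\varrho,\qquad D^2\psi^*(T)=A^{-1}\qquad\text{a.e.}
\end{equation}

\begin{lm}[Wasserstein balls]\label{ball}
Suppose $\W_2(\rho,\varrho)\le D$. Then:
\begin{itemize}
\item[(i)] $\rho(\{|x|\ge R\})\le CR^{-2}$ for all $R>0$, and so $\int|x|\dd\rho\le C$.
\item[(ii)] $|p|\le C(1+|y|)$ whenever $p\in\partial\psi(y)$.
\item[(iii)] There is $a_D>0$ such that $\rho(\{|x-x_0|\ge1\})\ge a_D$ for all $x_0$.
\item[(iv)] If $\W_2(\rho_n,\varrho)\le D$ and $\rho_n\to\rho$ narrowly, then $\psi_n\to\psi$ locally uniformly and $T_n\to T$ in $L^2_{\rm loc}$.
\end{itemize}
\end{lm}

\begin{pf}
If $|T(y)|\ge R$, then $|y|\ge R/2$ or $|T(y)-y|\ge R/2$, and (i) follows. For $R\ge1$, the Cauchy-Schwarz inequality gives $\int_{B_{2R}}|T|\dd y\le CR^3$. The Lipschitz constant of a convex function on $B_R$ is at most $CR^{-2}\int_{B_{2R}}|\nabla\psi|$, and this is (ii). If (iii) failed, then by (i) and lower semicontinuity some compactly supported measure would be at finite distance from $\varrho$. This is impossible, as $\varrho$ has infinite second moment. In (iv), the $\psi_n$ are locally equi-Lipschitz by (ii). Along a locally uniformly convergent subsequence the gradients converge a.e., so the limit is $\psi$ by uniqueness.
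\end{pf}

\subsection{A sum of squares}

Let $\rho$ have finite first moment. Introduce a complex difference quotient, and a measure of mass $16\pi$ on pairs of points:
$$
z(y,y')=\frac{T(y)-T(y')}{y-y'},\qquad \dd\Gamma=\frac1{4\pi}\varrho(y)\varrho(y')\dd y\dd y' .
$$
Since $T$ is monotone, $\re z\ge0$. For $s>0$ define
\begin{equation}\label{fdef}
f(s)=-\int\log\det(I+A/s)\,\varrho\dd y+\iint\log|1+z/s|\dd\Gamma .
\end{equation}
Both logarithms are non-negative. We have $\int\varrho\tr A\le\int|\nabla\varrho||T|\le2\int|x|\dd\rho<\infty$. Also $\int\varrho(y')|y-y'|^{-1}\dd y'$ is largest at $y=0$, where it equals $4\pi^2$. Therefore
\begin{equation}\label{zbound}
\iint|z|\dd\Gamma\le16\pi+2\pi\int|T-y|\varrho\dd y<\infty .
\end{equation}
Thus $f$ is finite, and $f(s)\to0$ as $s\to\infty$.

For fixed $s>0$ set
\begin{equation}\label{Sdef}
\sigma=(T+s\,\id)\#\varrho,\qquad\Phi=\big(\psi+\tfrac s2|y|^2\big)^*,\qquad S=\nabla\Phi .
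\end{equation}
The map $S$ is $s^{-1}$-Lipschitz, and $S(x)=y$ exactly when $x-sy\in\partial\psi(y)$. In particular $\sigma$ is a density. Finally, recall that the Beurling transform
$$
\B g(x)=-\frac1\pi\lim_{r\to0}\int_{|x-x'|>r}\frac{g(x')}{(x-x')^2}\dd x'
$$
is an isometry of $L^2(\mathbb C)$, the limit existing in $L^2$ \cite{AIM}.

\begin{thm}[Convexity along rays]\label{sos}
Let $a_1,a_2$ be the eigenvalues of $A$. For every $s>0$,
\begin{equation}\label{squares}
f''(s)=\int\Big(\frac1{a_1+s}-\frac1{a_2+s}\Big)^2\varrho\dd y+\frac14\big\|\B\sigma+\sigma\bar S^2\big\|_2^2+\frac14\big\|\B(\sigma S)-\sigma\bar S\big\|_2^2 .
\end{equation}
Consequently $f$ is convex, non-increasing and non-negative.
\end{thm}

\begin{pf}
The multiples of $\log s$ in the two terms of \eqref{fdef} cancel, so
\begin{equation}\label{fdef2}
f(s)=-\int\log\det(A+s)\,\varrho\dd y+\iint\log|z+s|\dd\Gamma .
\end{equation}
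As $A+s\ge s$ and $|z+s|\ge s$, we may differentiate under the integrals:
\begin{equation}\label{fpp}
f''(s)=\int\tr(A+s)^{-2}\varrho\dd y-Q,\qquad Q=\re\iint(z+s)^{-2}\dd\Gamma .
\end{equation}
Apply \eqref{MA} to $\sigma$, and use $\varrho(y)(1+|y|^2)^2=8$. This gives
\begin{equation}\label{key}
\int\sigma^2(1+|S|^2)^2\dd x=8\int\frac{\varrho\dd y}{\det(A+s)}<\infty .
\end{equation}
Hence $\sigma$, $\sigma S$ and $\sigma S^2$ belong to $L^2$. Changing variables in $Q$,
$$
Q=\frac1{4\pi}\re\iint\frac{(S(x)-S(x'))^2}{(x-x')^2}\sigma(x)\sigma(x')\dd x\dd x' .
$$
The quotient is bounded. So we may restrict to $|x-x'|>r$, expand the numerator, and let $r\to0$, with the result
$$
Q=-\frac12\re\int\sigma S^2\,\B\sigma\dd x+\frac12\re\int\sigma S\,\B(\sigma S)\dd x .
$$
Since $\B$ is an isometry,
\begin{align*}
-2\re\int\sigma S^2\,\B\sigma\dd x&=\|\sigma\|_2^2+\|\sigma S^2\|_2^2-\|\B\sigma+\sigma\bar S^2\|_2^2,\\
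2\re\int\sigma S\,\B(\sigma S)\dd x&=2\|\sigma S\|_2^2-\|\B(\sigma S)-\sigma\bar S\|_2^2 .
\end{align*}
The left sides add up to $4Q$, and the positive terms on the right add up to \eqref{key}. Inserting this in \eqref{fpp} yields \eqref{squares}. A convex function that tends to zero at infinity is non-increasing and non-negative.
\end{pf}

For a bounded density $\rho$ with finite first moment, define the {\em transport dissipation}
\begin{equation}\label{Idef}
\I[\rho]=\int\tr A^{-1}\,\varrho\dd y-\iint\re z^{-1}\dd\Gamma .
\end{equation}
The first term may be $+\infty$. The second converges absolutely, because $|\cdot|^{-1}*\rho$ is bounded and $|y|\varrho$ is integrable.

\begin{cl}[Positivity of the transport dissipation]\label{pos}
Let $\rho$ be a bounded density with $\W_2(\rho,\varrho)\le D$. Then
\begin{equation}\label{Idelta}
\delta[\rho]^2\le64\pi(1+D)\,\I[\rho],
\end{equation}
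and there is $s\in[1,2]$ such that $f''(s)\le\min\{\I[\rho],\delta[\rho]\}$.
\end{cl}

\begin{pf}
By monotone convergence in \eqref{fdef2} and by \eqref{MA}, $f(0+)=\delta[\rho]$. Since $|z+s|\ge|z|$, monotone and dominated convergence give $f'(0+)=-\I[\rho]$. By \eqref{fdef} and \eqref{zbound}, $f(s)\le16\pi(1+D)/s$. Convexity now gives $\delta[\rho]\le16\pi(1+D)/s+s\I[\rho]$ for all $s>0$, which is \eqref{Idelta}. For the last claim, $\int_1^2f''\le-f'(1)$, and $-f'(1)$ is at most $-f'(0+)$ and at most $f(0+)-f(1)$.
\end{pf}

\section{Densities with small dissipation}

\subsection{Rigidity of the tails}

Fix a smooth $\theta$ on $[0,\infty)$ with $0\le\theta'\le1$, $\theta(r)=r$ for $r\le1$, and $\theta$ constant for $r\ge2$. For $R\geq 1$ we define a truncated second moment by
$$
\zeta_R(x)=R^2\theta(|x|/R)^2,\qquad N_R[\rho]=\Big(\int\zeta_R\dd\rho\Big)^{1/2}.
$$
Note that $|\nabla\zeta_R|\le2|x|$ and $|D^2\zeta_R|\le C$, and that $\sqrt{\zeta_R}$ is $1$-Lipschitz. Since
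\begin{equation}\label{mom}
\int_{B_R}|y|^2\varrho\dd y=16\pi\log R-8\pi+O(R^{-2}),
\end{equation}
we have
\begin{equation}\label{Nlip}
N_R[\varrho]^2=16\pi\log R+O(1),\qquad\big|N_R[\rho]-N_R[\sigma]\big|\le\W_2(\rho,\sigma).
\end{equation}

\begin{lm}[The Brenier map is nearly a dilation]\label{neck}
Let $\rho$ be a bounded density with $\W_2(\rho,\varrho)\le D$ and $\min\{\I[\rho],\delta[\rho]\}\le\eps^2$, where $0<\eps\le1/2$. Put $\eta(r)=r^{-1}+\eps r$. Then there is $\mu\in\R$ such that
\begin{align}
&|p-\mu y|\le C|y|\,\eta(|y|)^{1/4}&&\text{for }|y|\ge1,\ p\in\partial\psi(y),\label{n1}\\
&(\mu-1)^2\log(1/\eps)\le C,\label{n2}\\
&N_R[\rho]^2=16\pi\mu^2\log R+O(1)&&\text{for }1\le R\le1/\eps.\label{n3}
\end{align}
\end{lm}

\begin{pf}
Take $s\in[1,2]$ from Corollary~\ref{pos}, and use the notation \eqref{Sdef}. By \eqref{squares}, $\|\B\sigma+\sigma\bar S^2\|_2\le2\eps$.

\smallskip
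{\it Step 1. The far field of $\B\sigma$.} If $y=S(x)$, then Lemma~\ref{ball}(ii) and monotonicity give $|x|\le C(1+|y|)$ and $x\cdot y\ge|y|^2-C|y|$. Let $\vartheta$ be the angle between $x$ and $S(x)$. It follows that for some $R_0=R_0(D)\ge1$,
\begin{equation}\label{cone}
|x|/C\le|S(x)|\le2|x|,\qquad\cos\vartheta\ge1/C\qquad\text{for }|x|\ge R_0 .
\end{equation}
In particular $\sigma\le\varrho(S)\le C\langle x\rangle^{-4}$.

Let $\Omega_R=\{R<|x|<2R\}$ with $R\ge R_0$. The part of $\sigma$ outside $B_{R/2}$ has $L^2$ norm $O(R^{-3})$ and mass $O(R^{-2})$. For $x\in\Omega_R$ and $|x'|\le R/2$ we have $|(x-x')^{-2}-x^{-2}|\le C|x'|R^{-3}$. Therefore $\|\B\sigma+8x^{-2}\|_{L^2(\Omega_R)}\le CR^{-2}$. We apply the Cauchy-Schwarz inequality on dyadic annuli and sum, obtaining
\begin{equation}\label{far}
\int_{r<|x|<r'}\big|\sigma\bar S^2-8x^{-2}\big|\dd x\le C\Big(\frac1r+\eps r'\Big),\qquad R_0\le r<r' .
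\end{equation}
Steps 2 and 3 use the argument and the modulus of $\sigma\bar S^2$, respectively. We work on the interval $U=\{r>0:\eta(r)\le\eta_0\}$, where $\eta_0=\eta_0(D)\le1/R_0$ is small. If $U$ is empty, \eqref{n1} holds with $\mu=1$ by Lemma~\ref{ball}(ii). Otherwise $U$ contains the minimum point $r_*=\eps^{-1/2}$ of $\eta$.

\smallskip
{\it Step 2. $S$ is nearly radial.} Let $R\in U$. The distance from $8x^{-2}$ to the line $\R\bar S^2$ is $8|x|^{-2}|\sin2\vartheta|$. So \eqref{cone} and \eqref{far} give $\int_{\Omega_R}|\sin\vartheta|\dd x\le CR^2\eta(R)$. The derivative of $\Phi$ in the polar angle has modulus $|x||S||\sin\vartheta|$. Thus, if $\Phi_0$ is the average of $\Phi$ over rotations, the function $u(x)=R^{-2}(\Phi-\Phi_0)(Rx)$ satisfies $\|u\|_{L^1(\Omega_1)}\le C\eta(R)$ and $|D^2u|\le C$. On $\Omega_1$ we have the interpolation inequality
$$
\|\nabla u\|_\infty\le C\big(h^{-3}\|u\|_1+h\|D^2u\|_\infty\big),\qquad0<h\le1 .
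$$
Choose $h=\eta(R)^{1/4}$, and write $\nabla\Phi_0=k(|x|)x/|x|$. Then
\begin{equation}\label{radial}
\big|S(x)-k(r)x/r\big|\le Cr\,\eta(r)^{1/4}\qquad\text{for }|x|=r\in U .
\end{equation}
By \eqref{cone}, $r/C\le k(r)\le2r$.

\smallskip
{\it Step 3. $k$ is nearly linear.} For $r\in U$, the set $S(B_r)$ lies between the centered discs of radii $k(r)(1\pm C\eta(r)^{1/4})$. Indeed, $S\cdot e$ is non-decreasing in the direction $e$, so the maximum of $|S|$ on $\overline{B_r}$ is attained on the boundary. And if $|y|<\min_{|x|=r}S(x)\cdot x/r$, then $\Phi(x)-x\cdot y$ has an interior minimum in $B_r$, where $S(x)=y$. Hence by \eqref{mom},
$$
G(r):=\int_{B_r}\sigma|S|^2\dd x=\int_{S(B_r)}|y|^2\varrho\dd y=16\pi\log k(r)-8\pi+O(\eta(r)^{1/4}).
$$
On the other hand, \eqref{far} gives $G(r)-G(r_*)=16\pi\log(r/r_*)+O(\eta(r))$. So $k(r)/r=\kappa+O(\eta(r)^{1/4})$, with $\kappa=k(r_*)/r_*\in[1/C,2]$. Together with \eqref{radial}, this shows that
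$$
|S(x)-\kappa x|\le C|x|\,\eta(|x|)^{1/4}
$$
for $|x|\in U$. For the other $|x|\ge R_0$ this bound follows from \eqref{cone}. Taking $x=p+sy$ gives \eqref{n1} for $|y|\geq C$, with $\mu=\kappa^{-1}-s$. For the remaining $y$, use Lemma~\ref{ball}(ii).

\smallskip
{\it Step 4. Conclusion.} By \eqref{n1},
$$
\int_{1<|y|<1/\eps}\Big(|T-\mu y|^2+\big||T|^2-\mu^2|y|^2\big|\Big)\varrho\dd y\le C\int_1^{1/\eps}\eta(r)^{1/4}\frac{\dd r}r\le C .
$$
Since $\int|T-y|^2\varrho\le D^2$, \eqref{n2} follows from \eqref{mom}. For $R\geq C$ we have $\zeta_R(T)=|T|^2$ on $B_{R/C}$, and the complement of this disc contributes $O(1)$ to $\int\zeta_R(T)\varrho$. This proves \eqref{n3}, which is trivial for $R\le C$.
\end{pf}

\subsection{The deficit and the free energy dissipation}

We shall use Carlen's stability theorem \cite{Ca}. In our normalization, it says that every density with a finite logarithmic moment satisfies
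\begin{equation}\label{carlen}
\inf_{m>0,\ x_0\in\R^2}\|\rho-\varrho_{m^2}(\cdot-x_0)\|_1^2\le64\pi\,\delta[\rho].
\end{equation}
Let $\J[\rho]=\int\rho|\nabla\log\rho-\nabla c|^2\dd x$. The first step in the next proof rests on Aubin's principle that a barycenter constraint improves conformally invariant inequalities \cite{Au}; see \cite{GKSV} for a recent version for the log HLS inequality.

\begin{lm}[A Nash type inequality]\label{nash}
There is a universal $\delta_0>0$ with the following property. If $\rho$ is smooth and positive, $\W_2(\rho,\varrho)\le D$, $\|\rho\|_\infty\le K$ and $\delta[\rho]\le\delta_0$, then
$$
\delta[\rho]\le C(D,K)\,\big(R^2\J[\rho]+R^{-2}\big)\log R\qquad\text{for all }R\ge2 .
$$
\end{lm}

\begin{pf}
Here constants may also depend on $K$. From $|x-x'|\le\langle x\rangle\langle x'\rangle$ and $\langle x\rangle\le\sqrt2\langle x'\rangle\langle x-x'\rangle$ we get $|c+4\log\langle x\rangle|\le C$. Thus $\nu=8\pi e^c/\int e^c$ satisfies $\varrho/C\le\nu\le C\varrho$. Set $H=\int\rho\log(\rho/\nu)\dd x$.

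\smallskip
{\it Step 1. $\delta[\rho]\le10H$.} Both sides are invariant under translations and dilations. Let $o(1)$ denote quantities that tend to zero with $\delta_0$, uniformly in $\rho$. By \eqref{carlen} we may assume in this step that $\|\rho-\varrho\|_1=o(1)$.

Let $n(x)=(2x,1-|x|^2)/(1+|x|^2)\in\mathbb S^2$. The map $(m,x_0)\mapsto\int n((x-x_0)/m)\varrho\dd x$ vanishes at $(1,0)$. Its derivative there is invertible, because the components of $(\nabla\log\varrho,\,2+x\cdot\nabla\log\varrho)$ are non-zero multiples of those of $n$. Replacing $\varrho$ by $\rho$ changes this map by $o(1)$ in $C^1$ near $(1,0)$. After a further small translation and dilation, we may therefore also assume that $\int n\rho\dd x=0$.

Use $n$ to identify $\dd\omega=\varrho\dd x/8\pi$ with the uniform probability measure on $\mathbb S^2$, and write $\rho=(1+u)\varrho$. Then $-\Delta_{\mathbb S^2}(c-\log\varrho)=2u$. Define
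$$
h=\int\Lambda(u)\dd\omega,\quad\Lambda(u)=(1+u)\log(1+u)-u,\qquad q(g)=\sum_{\ell\ge1}\frac{\|g_\ell\|^2_{L^2(\omega)}}{\ell(\ell+1)},
$$
where $g_\ell$ is the spherical harmonic component of $g$ of degree $\ell$. Expanding $\F$ around $\varrho$, and applying Jensen's inequality to $\log\int e^{c-\log\varrho}\dd\omega$, we find
\begin{equation}\label{hq}
\delta[\rho]=8\pi\big(h-q(u)\big),\qquad H\ge8\pi\big(h-2q(u)\big).
\end{equation}

Split $u=u'+u''$ with $u''=u1_{\{u>1\}}$. Since $u$ has no component of degree one,
$$
q(u)^{1/2}\le6^{-1/2}\|u'\|_{L^2(\omega)}+q(u'')^{1/2}.
$$
As $\Lambda(u)\ge\frac38u^2$ on $[-1,1]$, the first term is at most $\frac23\sqrt h$. For $u>1$ we have $u+u\log u\le C\Lambda(u)$ with a universal constant. So $b=\int u''\dd\omega$ is both $O(h)$ and $o(1)$. If $b>0$, the log HLS inequality for the density $u''\varrho/b$ gives
$$
q(u'')\le b\int u''\log u''\dd\omega+b^2\log(1/b)\le o(1)\,h .
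$$
Hence $q(u)\le(\frac49+o(1))h\le\frac9{20}h$ for $\delta_0$ small. By \eqref{hq}, $10H\ge8\pi h\ge\delta[\rho]$.

\smallskip
{\it Step 2. The bound on $H$.} Let $w=\sqrt{\rho/\nu}$, so that $\J[\rho]=4\int|\nabla w|^2\nu$. The Hardy-Poincar\'e inequality \cite{BDGV} states that
$$
\int(w-\bar w)^2\langle x\rangle^{-6}\dd x\le C\int|\nabla w|^2\langle x\rangle^{-4}\dd x,
$$
where $\bar w$ is the mean of $w$ for the weight $\langle x\rangle^{-6}$. Here $0\le\bar w\le C$. Using this inside $B_R$ and Lemma~\ref{ball}(i) outside, we get $\int(w-\bar w)^2\nu\le C(R^2\J[\rho]+R^{-2})$. The functions $w$ and $1$ have the same norm in $L^2(\nu)$, so $\|w-1\|\le2\|w-\bar w\|$ in that space. Finally, $w\le C\langle x\rangle^2$ and $w^2\log w^2-w^2+1\le C(w-1)^2\log(e+w)$. Therefore
$$
H\le C\log R\int_{B_R}(w-1)^2\nu\dd x+C\int_{|x|>R}(\rho+\nu)\log|x|\dd x\le C\big(R^2\J[\rho]+R^{-2}\big)\log R .
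$$
Combining the two steps proves the lemma.
\end{pf}

\section{Analysis of the flow}

\subsection{Mild solutions}\label{mild}

A mild solution is a weakly continuous curve of measures, with $t^{1/4}\|\rho(t)\|_{4/3}$ bounded on bounded intervals, such that
$$
\rho(t)=e^{t\Delta}\rho_0-\int_0^te^{(t-\tau)\Delta}\,{\rm div}(\rho\nabla c)(\tau)\dd\tau .
$$
Bedrossian and Masmoudi \cite[Theorems 1 and 2]{BM} proved that if all atoms of $\rho_0$ have mass less than $8\pi$, there is a unique local mild solution. It is smooth and positive for $t>0$, and $t\|\rho(t)\|_\infty$ is bounded on compact intervals of existence. Wei \cite{Wei} proved that mild solutions with $L^1$ data of mass at most $8\pi$ are global. A measure at finite distance from $\varrho$ is not a point mass, so both results apply to it.

We list some standard consequences. For smooth $\xi$ that is bounded together with its first two derivatives,
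\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int\xi\rho\dd x=L_\rho(\xi):=\int\rho\,\Delta\xi\dd x-\frac1{4\pi}\iint\re\frac{\nabla\xi(x)-\nabla\xi(x')}{x-x'}\rho(x)\rho(x')\dd x\dd x' .
\end{equation}
Splitting the convolution at radius $r\in(0,\infty]$ gives
\begin{equation}\label{field}
|\nabla c(x)|\le4/r+C\big(\|\rho\|_\infty\,\rho(B(x,r))\big)^{1/2}.
\end{equation}
In particular $\sqrt t\,\|\nabla c(t)\|_\infty$ is bounded on bounded intervals. By uniqueness for the linear equation with bounded drift, $\rho(t)/8\pi$ is the law of the diffusion
\begin{equation}\label{sde}
{\rm d}X_t=\nabla c(t,X_t)\dd t+\sqrt2\dd\mathsf B_t
\end{equation}
started at any time $t_0\in(0,t)$ with law $\rho(t_0)/8\pi$. Here $\mathsf B$ is a planar Brownian motion. Hence
\begin{equation}\label{w4}
\W_4(\rho(t_0),\rho(t_1))\le C\Big(\sqrt{t_1-t_0}+\int_{t_0}^{t_1}\|\nabla c\|_\infty\dd t\Big),
\end{equation}
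and by lower semicontinuity this also holds for $t_0=0$. So if $W(t):=\W_2(\rho(t),\varrho)$ is finite at one time, it is finite and continuous on $[0,\infty)$.

In that case the first moment is locally bounded, and the center of mass is conserved because $\int\rho\nabla c=0$. On $[t_0,t_1]$ with $t_0>0$, the density and the drift are bounded. The usual computation with spatial cut-offs then shows that $\int_{t_0}^{t_1}\!\int|\nabla\rho|^2/\rho<\infty$ and
\begin{equation}\label{energy}
\delta[\rho(t_1)]+\int_{t_0}^{t_1}\J[\rho(t)]\dd t=\delta[\rho(t_0)].
\end{equation}

\subsection{Monotonicity of the distance}

\begin{pf}[Proof of \eqref{mono}]
We show that $W$ is locally absolutely continuous on $(0,\infty)$, and that
\begin{equation}\label{diss}
\frac12\frac{\rm d}{{\rm d}t}W(t)^2\le-\I[\rho(t)]\qquad\text{for a.e. }t>0 .
\end{equation}
Since $\I\ge0$ and $W$ is continuous at $0$, this gives $W\le D$, and then \eqref{Idelta} gives \eqref{mono}.

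Fix $0<t_0<t_1$. The solution satisfies the continuity equation with the smooth velocity $v=\nabla c-\nabla\log\rho$, and $\int_{t_0}^{t_1}\!\int|v|^2\rho<\infty$. By \cite[Proposition 8.1.8]{AGS}, the flow $Z_t$ of $v$ from time $t_0$ is defined for a.e.\ initial point, and $\rho(t)=Z_t\#\rho(t_0)$. Thus $t\mapsto Z_t-\id$ is an $H^1$ curve in $L^2(\rho(t_0))$, with derivative $v(t,Z_t)$. In particular $W$ is absolutely continuous.

Take a time $t$ at which this curve and $W$ are differentiable and $\int|\nabla\rho|^2/\rho<\infty$. Let $P=\nabla\psi^*$ be the Brenier map from $\rho(t)$ to $\varrho$. Then $W(t+h)^2\le\int|Z_{t+h}-P(Z_t)|^2\rho(t_0)\dd x$, with equality at $h=0$. Therefore
$$
\frac12\frac{\rm d}{{\rm d}t}W^2=\int(P-x)\cdot\nabla\rho\dd x+\int(x-P)\cdot\nabla c\ \rho\dd x .
$$
Both integrals converge absolutely. As $\rho>0$, the convex function $\psi^*$ is finite everywhere, and its distributional Laplacian dominates $\tr D^2\psi^*$. We integrate by parts against a cut-off and then remove it, using $|P-x|\rho\in L^1$. By \eqref{MA}, this bounds the first integral above by $16\pi-\int\tr A^{-1}\varrho$. By symmetrization, the second equals $-16\pi+\iint\re z^{-1}\dd\Gamma$. These add up to $-\I[\rho(t)]$.
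\end{pf}

From now on, Lemma~\ref{ball} applies to $\rho(t)$ uniformly in time.

\subsection{Uniform bounds}

\begin{pf}[Proof of \eqref{linf}]
By \eqref{mono} we may restart the solution at any time. So it suffices to bound the finite number $K=\sup_{0<t\le1}t\|\rho(t)\|_\infty$ in terms of $D$. We test against a backward Gaussian, as in \cite{Wei}.

Fix $0<\tau\le t\le1$ and a point $x_0$, which we take as the origin of coordinates. For $0\le t'\le t$ put $s=t+\tau-t'$, $g(x)=e^{-|x|^2/4s}$ and $E(t')=\int g\rho(t')\dd x$. We have $(\partial_{t'}+\Delta)g=-g/s$ and
$$
2\big(xg(x)-x'g(x')\big)=\big(g(x)+g(x')\big)(x-x')+\big(g(x)-g(x')\big)(x+x').
$$
Since the mass is $8\pi$, \eqref{weak} becomes
$$
sE'=-\frac1{16\pi}\iint\big(g(x)-g(x')\big)\frac{|x'|^2-|x|^2}{|x-x'|^2}\rho(x)\rho(x')\dd x\dd x' .
$$
The integrand is non-negative. Keep only the region $|x|\le\frac12$, $|x'|\ge1$, where the quotient is at least $\frac13$, and its mirror image. Note that $g\le e^{-1/(16s)}\le16s$ outside $B_{1/2}$. By Lemma~\ref{ball}(iii), with $\alpha=a_D/24\pi\le\frac13$,
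$$
sE'\le-\alpha\int_{B_{1/2}}\big(g-e^{-1/(16s)}\big)\rho\dd x\le-\alpha E+Cs .
$$
Thus $(s^{-\alpha}E)'\le Cs^{-\alpha}$. Integrating over $[0,t]$ gives $\rho(t)(B(x_0,\sqrt\tau))\le C(\tau/t)^\alpha$. By \eqref{field} with $r^2=\tau=\kappa t$,
$$
\sqrt t\,\|\nabla c(t)\|_\infty\le C\big(\kappa^{-1/2}+K^{1/2}\kappa^{\alpha/2}\big),\qquad0<t\le1,\quad0<\kappa\le1 .
$$
We may suppose $K\ge8$. Duhamel's formula on $[(1-4/K)t,t]$ then gives
$$
K\le\frac K2+CK\big((K\kappa)^{-1/2}+\kappa^{\alpha/2}\big).
$$
Choosing $\kappa$ with $C\kappa^{\alpha/2}\le\frac14$ bounds $K$.
\end{pf}

\begin{pf}[Proof of \eqref{decay}]
Write $\delta(t)=\delta[\rho(t)]$. It is non-increasing by \eqref{energy}, so \eqref{mono} gives $\delta(t)\le Ct^{-1/2}$. Hence Lemma~\ref{nash} applies for $t\ge t_D$, with a constant $C_0=C_0(D)\ge1$. Enlarge $t_D$ if necessary and choose $R^2=t/(C_0\log t)$. Then for a.e.\ $t\ge t_D$,
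$$
\delta(t)\le-\frac t2\,\delta'(t)+\frac{C\log^2t}t .
$$
That is, $(t^2\delta)'\le C\log^2t$. Integration gives \eqref{decay}, and Theorem~\ref{main} is proved.
\end{pf}

We record two consequences. By \eqref{linf}, Lemma~\ref{ball}(i) and \eqref{field} with $r=|x|/2$,
\begin{equation}\label{drift}
|\nabla c(t,x)|\le C/|x|\qquad\text{for }t\ge1 .
\end{equation}
Next, $L_\rho(|x|^2)=0$ at the critical mass, and $\zeta_R-|x|^2$ has bounded Hessian and vanishes on $B_R$. So $|L_\rho(\zeta_R)|\le C\rho(\{|x|\ge R\})$, whence
\begin{equation}\label{virial}
\big|N_R[\rho(t)]^2-N_R[\rho_0]^2\big|\le Ct/R^2 .
\end{equation}

\section{Large time asymptotics}

\subsection{The sharp rate}

For data with a finite second moment, the conservation of that moment determines the scale of the solution \cite{BC}. Here \eqref{virial} plays the same role.

\medskip
\begin{pf}[Proof of Theorem~\ref{rate}]
Let $\rho_0\in\K_1(D)$, and let $t$ be large in terms of $D$. By \eqref{decay}, Lemma~\ref{neck} applies to $\rho(t)$ with $\eps=Ct^{-1/2}\log t$. By Lemma~\ref{ball}(i), $N_R[\rho(t)]^2$ changes by $O(\log\log t)$ as $R$ goes from $1/\eps$ to $\sqrt t$. So \eqref{n3} and \eqref{virial} give
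\begin{equation}\label{mu}
8\pi\mu^2\log t=N_{\sqrt t}[\rho_0]^2+O(\log\log t).
\end{equation}

By \eqref{carlen} and \eqref{decay}, there is $g=\varrho_{m^2}(\cdot-x_0)$ with $\|\rho(t)-g\|_1\le t^{-1/3}$. The bound \eqref{linf} forces $m\ge1/C$, and Lemma~\ref{ball}(i) forces $m+|x_0|\le C$. Take $R=t^{1/6}$. Since $\rho(t)$ is centered,
$$
8\pi|x_0|\le\int|x||\rho(t)-g|\dd x\le Rt^{-1/3}+C/R\le Ct^{-1/6}.
$$
Also $N_R[\rho(t)]^2=N_R[g]^2+O(1)=16\pi m^2\log R+O(1)$. Comparing with \eqref{n3}, we get $m^2=\mu^2+O(1/\log t)$. So \eqref{mu} holds with $m$ in place of $\mu$.

Put $d_R=N_R[\rho_0]-N_R[\varrho]$. By \eqref{Nlip}, $|d_R|\le D$, and taking square roots in \eqref{mu},
$$
m-1=\frac{d_{\sqrt t}}{\sqrt{8\pi\log t}}+O\Big(\frac{\log\log t}{\log t}\Big).
$$
The functions $\varrho_{m^2}$ and $\varrho$ cross at $|x|^2=m$, so that $\|\varrho_{m^2}-\varrho\|_1=16\pi|m-1|/(m+1)$. We conclude that
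\begin{equation}\label{exact}
\|\rho(t)-\varrho\|_1=|d_{\sqrt t}|\sqrt{\frac{8\pi}{\log t}}+O\Big(\frac{\log\log t}{\log t}\Big).
\end{equation}
This proves the upper bound in \eqref{sharp}.

For the lower bound, let $R$ be large and $I_R=\int_{B_{R/2}}|y|^2\varrho$. Let $\rho_0$ be the image of $\varrho$ under the map equal to $(1+D/\sqrt{I_R})\,y$ on $B_{R/2}$ and to $y$ elsewhere. Then $\rho_0\in\K_1(D)$. Moreover $N_R[\rho_0]^2=(\sqrt{I_R}+D)^2+O(1)$ and $N_R[\varrho]^2=I_R+O(1)$, so $d_R=D+O((\log R)^{-1/2})$. Taking $R=\sqrt t$ completes the proof of \eqref{sharp}. If instead we fix $t$ and let $R\to\infty$, then \eqref{Nlip} and \eqref{virial} give $\W_2(\rho(t),\varrho)\ge D-o(1)$. With \eqref{mono}, this is the last claim of the theorem.

Finally, fix $\rho_0$, with Brenier map $T$. Let $\rho_0^L$ be the image of $\varrho$ under the map equal to $T$ on $B_L$ and to the identity elsewhere. For each $L$, the difference $N_R[\rho_0^L]^2-N_R[\varrho]^2$ is bounded in $R$, so $N_R[\rho_0^L]-N_R[\varrho]\to0$. Since $\W_2(\rho_0^L,\rho_0)\to0$ as $L\to\infty$, \eqref{Nlip} gives
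\begin{equation}\label{dR}
\lim_{R\to\infty}d_R=0 .
\end{equation}
By \eqref{exact}, $\|\rho(t)-\varrho\|_1=o((\log t)^{-1/2})$.
\end{pf}

\subsection{Convergence in the Wasserstein metric}

Convergence in $\W_2$ does not follow from convergence in $L^1$, because every dyadic annulus carries the same amount of second moment. We use one coupling inside the diffusive scale and another outside it, and join them by the next lemma.

\begin{lm}[Patching two couplings]\label{glue}
Let $\W_2(\sigma,\varrho)\le D$, and let $\gamma_1,\gamma_2$ be couplings of $\rho$ and $\sigma$. Suppose that for some $R>0$ and $0<\beta\le1$,
$$
\int_{\min(|x|,|y|)\le2R}|x-y|^2\dd\gamma_1\le\beta^2,\qquad\int_{\max(|x|,|y|)\ge R}|x-y|^2\dd\gamma_2\le\beta^2 .
$$
Then $\W_2^2(\rho,\sigma)\le C\beta$.
\end{lm}

\begin{pf}
Let $0\le\chi\le1$ be $R^{-1}$-Lipschitz, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$. The measure $\chi(x)\gamma_1+(1-\chi(x))\gamma_2$ couples $\rho$ to some $\sigma'$, at cost at most $2\beta^2$. The second marginal of $\chi(y)\gamma_1+(1-\chi(y))\gamma_2$ is $\sigma$. Leaving the common part of $\sigma$ and $\sigma'$ in place, we obtain
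$$
\W_2^2(\sigma',\sigma)\le2\int|y|^2\dd|\sigma'-\sigma|\le2\sum_{i=1,2}\int|y|^2|\chi(x)-\chi(y)|\dd\gamma_i .
$$
The last integrand vanishes unless $\min(|x|,|y|)\le2R$ and $\max(|x|,|y|)\ge R$. Where $R/2\le|y|\le4R$, it is at most $16R|x-y|$. This region has mass $O(R^{-2})$, so it contributes $O(\beta)$ by the Cauchy-Schwarz inequality. On the rest of the support $|y|\le2|x-y|$, and the contribution is $O(\beta^2)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{basin}]
The two conditions are necessary by \eqref{w4} and the conservation of the center of mass. Now let $\rho_0\in\K_1(D)$. By monotonicity, it suffices to show that $W(t_n)\to0$ along one sequence.

By \eqref{diss}, $\I[\rho(t)]$ has an integrable majorant on $(0,\infty)$. So there are $t_n\to\infty$ and $\eps_n>0$ with $\I[\rho(t_n)]\le\eps_n^2$ and $t_n\eps_n^2\to0$. Choose $R_n$ such that
$$
t_n/R_n^2\to0\qquad\text{and}\qquad\eps_nR_n\to0 .
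$$

{\it Step 1. The inner coupling.} Let $T_n$ be the Brenier map of $\rho(t_n)$, and let $\mu_n$ be given by Lemma~\ref{neck}. By \eqref{n2}, $\mu_n\to1$. By \eqref{n3} and \eqref{virial}, $16\pi\mu_n^2\log R_n=N_{R_n}[\rho_0]^2+O(1)$. Taking square roots and using \eqref{dR}, we find $(\mu_n-1)^2\log R_n\to0$. For fixed $L\ge1$, \eqref{n1} gives
$$
\int_{L<|y|<4R_n}|T_n-y|^2\varrho\dd y\le C\Big((\mu_n-1)^2\log R_n+L^{-1/2}+(\eps_nR_n)^{1/2}\Big).
$$
The integral over $B_L$ tends to zero by Theorem~\ref{rate} and Lemma~\ref{ball}(iv). Hence so does the integral over $B_{4R_n}$. For large $n$, \eqref{n1} on the circle $|y|=4R_n$ and monotonicity along rays show that $|T_n(y)|>2R_n$ whenever $|y|\ge4R_n$. So $\gamma_1=(T_n,\id)\#\varrho$ satisfies the first condition of Lemma~\ref{glue}, with $R=R_n$ and $\beta\to0$.

\smallskip
{\it Step 2. The outer coupling.} Let $Y$ have law $\varrho/8\pi$, let $X_1$ be its image under the Brenier map of $\rho(1)$, and continue by \eqref{sde}. Write $R=R_n$. Let $\Pi(x)=x\varphi(|x|/R)$, where $0\le\varphi\le1$ is a fixed smooth function that vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Then $|D\Pi|\le C$, $|D^2\Pi|\le C/R$, and
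\begin{equation}\label{Pi}
|x-y|\le3|\Pi(x)-\Pi(y)|\qquad\text{if }\max(|x|,|y|)\ge R .
\end{equation}
By It\^o's formula and \eqref{drift}, the process $\Pi(X_t)$ has drift $O(1/R)$ and a bounded diffusion coefficient. Both vanish unless $|X_t|\ge R/4$, an event of probability $O(R^{-2})$ for each $t$. Therefore
$$
\E|\Pi(X_{t_n})-\Pi(X_1)|^2\le C\big(t_n^2R_n^{-4}+t_nR_n^{-2}\big)\to0 .
$$
Moreover, by dominated convergence,
$$
\E|\Pi(X_1)-\Pi(Y)|^2\le C\,\E\big[|X_1-Y|^2;\ \max(|X_1|,|Y|)\ge R_n/4\big]\to0 .
$$
Let $\gamma_2$ be $8\pi$ times the law of $(X_{t_n},Y)$. By \eqref{Pi}, it satisfies the second condition of Lemma~\ref{glue} with $\beta\to0$. Hence $W(t_n)\to0$.

\smallskip
{\it Step 3. Stability.} Let $\W_2(\rho_0^n,\rho_0)\to0$, and enlarge $D$ so that $\W_2(\rho_0^n,\varrho)\le D$ for large $n$. By \eqref{linf}, \eqref{field}, \eqref{w4} and Lemma~\ref{ball}(i), the curves $\rho^n$ are tight and equicontinuous in $\W_2$. Along a subsequence that converges narrowly at every time, $\nabla c^n(t)$ converges locally uniformly for each $t>0$ and is bounded by $C(1+t^{-1/2})$. So we may pass to the limit in Duhamel's formula. The limit obeys \eqref{linf}, and is thus the mild solution $\rho$. Hence $\rho^n(t)\to\rho(t)$ narrowly for every $t$.

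Fix $t>0$ and $R$. Let $T^n=\nabla\psi^n$ and $T=\nabla\psi$ be the Brenier maps of $\rho^n(t)$ and $\rho(t)$. Since $\rho(t)>0$, $\psi$ is superlinear. By Lemma~\ref{ball}(iv) there is then $L$ such that $\psi$ and $\psi^n$ exceed $2RL$ on $\{|y|=L\}$ for large $n$. By convexity, $|T|$ and $|T^n|$ exceed $2R$ outside $B_L$. Thus for $\gamma_1=(T^n,T)\#\varrho$, the first integral in Lemma~\ref{glue} is at most $\int_{B_L}|T^n-T|^2\varrho$, which tends to zero.

For $\gamma_2$, compose a $\W_4$-optimal coupling of $\rho^n(t)$ and $\rho^n_0$, a $\W_2$-optimal coupling of $\rho_0^n$ and $\rho_0$, and a $\W_4$-optimal coupling of $\rho_0$ and $\rho(t)$. By \eqref{w4} and Lemma~\ref{ball}(i), the second integral in Lemma~\ref{glue} is at most $C(D,t)/R+o(1)$. Letting $n\to\infty$ and then $R\to\infty$, we get $\W_2(\rho^n(t),\rho(t))\to0$. By equicontinuity this is uniform on every $[0,t_1]$. For $t\ge t_1$, \eqref{mono} gives
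$$
\W_2(\rho^n(t),\rho(t))\le\W_2(\rho^n(t_1),\rho(t_1))+2W(t_1),
$$
and $W(t_1)$ is arbitrarily small for large $t_1$.
\end{pf}

\subsection{Optimality}

\begin{pf}[Proof of Theorem~\ref{opt}]
(a) For $p<2$, push $\varrho$ forward by the map equal to $y$ on $B_L$ and to $2y$ elsewhere. These data tend to $\varrho$ in $\W_p$ as $L\to\infty$. They are centered and at finite $\W_2$ distance from $\varrho_4$, so their solutions converge to $\varrho_4$.

For $p>2$, use the map equal to $(1+a)y$ on $B_1$ and to $y$ elsewhere, with $a>0$ small. Then $b=\int|x|^2(\rho_0-\varrho)\dd x>0$. By \eqref{virial}, $\int\zeta_{R'}(\rho(t)-\varrho)\dd x\to b$ as $R'\to\infty$, for each $t$. For $R'>R$, the function $h=\zeta_{R'}-\zeta_R$ satisfies
$$
|h(x)-h(y)|\le4|x-y|\big(|x|1_{\{|x|\ge R\}}+|y|1_{\{|y|\ge R\}}\big).
$$
The exponent dual to $p$ is less than $2$, so H\"older's inequality and Lemma~\ref{ball}(i) give
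$$
b\le\Big|\int\zeta_R(\rho(t)-\varrho)\dd x\Big|+C(D,p)\,R^{2/p-1}\,\W_p(\rho(t),\varrho).
$$
For fixed $R$, the first term tends to zero as $t\to\infty$ by Theorem~\ref{rate}. Since $R$ is arbitrary, $\W_p(\rho(t),\varrho)\to\infty$.

\smallskip
(b) If $L_{\sigma_0}$ vanished on $C_c^\infty$, the constant curve $\sigma_0$ would be the mild solution. So there is $\xi\in C_c^\infty$ with $L_{\sigma_0}(\xi)<0$. For $\chi$ with bounded Hessian, put $z_\chi=(\nabla\chi(y)-\nabla\chi(y'))/(y-y')$ and
$$
{\mathcal Q}(\chi)=\int\sigma_0\tr(D^2\chi)^2\dd y-\frac1{4\pi}\iint\re(z_\chi^2)\,\sigma_0(y)\sigma_0(y')\dd y\dd y' .
$$
Because the mass is $8\pi$, we have ${\mathcal Q}(\frac12|y|^2+a\xi)=2aL_{\sigma_0}(\xi)+a^2{\mathcal Q}(\xi)$, which is negative for small $a>0$. Replace $|y|^2$ by $\zeta_R$ with $R$ large, and subtract a constant. By dominated convergence, this yields $\chi\in C_c^\infty$ with ${\mathcal Q}(\chi)<0$.

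For small $\tau>0$ let $\psi=\frac12|y|^2+\tau\chi$ and $\rho_0=\nabla\psi\#\sigma_0$. The functions $u=\frac12|x|^2-\psi^*$ and $w=-\tau\chi$ belong to $C_c^\infty$. They satisfy $u(x)+w(y)\le\frac12|x-y|^2$, with equality when $x=\nabla\psi(y)$. Hence
$$
\tfrac12\W_2^2(\rho(t),\sigma(t))\ge\int u\rho(t)\dd x+\int w\sigma(t)\dd y,
$$
with equality at $t=0$. Write $A=I+\tau D^2\chi$ and $z=1+\tau z_\chi$. By \eqref{weak}, the derivative of the right side at $t=0$ is
$$
\int\sigma_0\tr(2I-A-A^{-1})\dd y-\frac1{4\pi}\iint\re(2-z-z^{-1})\,\sigma_0(y)\sigma_0(y')\dd y\dd y'=-\tau^2{\mathcal Q}(\chi)+o(\tau^2).
$$
This is positive for small $\tau$.
\end{pf}

\begin{thebibliography}{99}\small
\bibitem{ABG} M. Agueh, S. Boroushaki and N. Ghoussoub, A dual Moser-Onofri inequality and its extensions to higher dimensional spheres, {\it Ann. Fac. Sci. Toulouse Math.} 26 (2017).
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\it Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.
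\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, {\it Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009, Chapter 4.
\bibitem{Au} T. Aubin, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire, {\it J. Funct. Anal.} 32 (1979).
\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, {\it Ann. of Math.} 138 (1993).
\bibitem{BM} J. Bedrossian and N. Masmoudi, Existence, uniqueness and Lipschitz dependence for Patlak-Keller-Segel and Navier-Stokes in $\R^2$ with measure-valued initial data, {\it Arch. Ration. Mech. Anal.} 214 (2014).
\bibitem{BCC} A. Blanchet, E. A. Carlen and J. A. Carrillo, Functional inequalities, thick tails and asymptotics for the critical mass Patlak-Keller-Segel model, {\it J. Funct. Anal.} 262 (2012); arXiv:1009.0134.
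\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi, Infinite time aggregation for the critical Patlak-Keller-Segel model in $\R^2$, {\it Comm. Pure Appl. Math.} 61 (2008).
\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, {\it Electron. J. Differential Equations} 2006, No. 44.
\bibitem{BDGV} M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez, Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities, {\it Proc. Natl. Acad. Sci. USA} 107 (2010).
\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, {\it Comm. Pure Appl. Math.} 44 (1991).
\bibitem{BC} F. Buseghin and C. Collot, Determination of the long-time dynamics for the 2D Keller-Segel equation at critical mass, arXiv:2606.20866.
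\bibitem{CC} V. Calvez and J. A. Carrillo, Refined asymptotics for the subcritical Keller-Segel system and related functional inequalities, {\it Proc. Amer. Math. Soc.} 140 (2012).
\bibitem{Ca} E. A. Carlen, Stability for the logarithmic Hardy-Littlewood-Sobolev inequality with application to the Keller-Segel equation, arXiv:2312.00614.
\bibitem{CF} E. A. Carlen and A. Figalli, Stability for a GNS inequality and the Log-HLS inequality, with application to the critical mass Keller-Segel equation, {\it Duke Math. J.} 162 (2013).
\bibitem{CL} E. A. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, {\it Geom. Funct. Anal.} 2 (1992).
\bibitem{GKSV} M. Ghosh, D. Karmakar, R. Sinha and K. Verma, A constrained log-HLS inequality and its associated Wasserstein flow, arXiv:2610.05356.
\bibitem{LNY} J. L\'opez-G\'omez, T. Nagai and T. Yamada, The basin of attraction of the steady-states for a chemotaxis model in $\R^2$ with critical mass, {\it Arch. Ration. Mech. Anal.} 207 (2013).
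\bibitem{Mc1} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, {\it Duke Math. J.} 80 (1995).
\bibitem{Mc2} R. J. McCann, A convexity principle for interacting gases, {\it Adv. Math.} 128 (1997).
\bibitem{Wei} D. Wei, Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation, {\it J. Funct. Anal.} 274 (2018).
\end{thebibliography}

\end{document}
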